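\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gen}{gen}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title{Singular instanton homology of $(1,1)$-knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the reduced singular instanton homology, with integer
coefficients, of every $(1,1)$-knot in a lens space or in $S^3$.
The group is free abelian, and its rank is the geometric intersection
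number of the two curves in a doubly pointed genus-one Heegaard diagram.
It is therefore isomorphic, as an ungraded group, to knot Floer homology,
and the rank conjecture of Kronheimer and Mrowka holds for all
$(1,1)$-knots.
We bound the number of generators from above by repeatedly splitting arcs
in a pillowcase.
We bound the rank from below by showing that the dimension of sutured
instanton homology obeys a Ptolemy inequality, which lets us carry a
calculation from one ideal triangulation of the Heegaard surface to any
other.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Reduced singular instanton homology assigns a finitely generated abelian
group $I^\natural(Y,K)$ to a knot $K$ in a closed oriented 3-manifold $Y$.
Kronheimer and Mrowka used it to prove that Khovanov homology detects the
unknot \cite{KM-unknot}.
Along the way they identified $I^\natural(Y,K)\otimes\Complex$ with the
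sutured instanton homology $SHI$ of the knot complement.
They have conjectured that $SHI$ agrees with sutured Heegaard Floer homology
\cite[Conjecture 7.24]{KM-sutures}, which for knots predicts that
\begin{align}
  \label{eqn:conjecture}
  \rank I^\natural(Y,K) = \rank \HFK(Y,K).
\end{align}

The instanton differential is rarely accessible, so much of what is known
about $I^\natural(Y,K)$ comes from bounds.
Hedden, Herald, and Kirk obtain generators for the instanton complex of a
knot in $S^3$ by intersecting curves in the pillowcase \cite{HHK-1,HHK-2}.
Boozer \cite{Boozer} extends their method to lens spaces, where the
generators are the intersection points of two Lagrangians $L_1^\pi$ and $L_2$
in the traceless character variety of the twice-punctured torus.
His Lagrangians are explicit for \emph{$(1,1)$-knots}, the knots that meet
each solid torus of a genus-one Heegaard splitting in one unknotted arc.
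He deduces that $\rank I^\natural(L(p,1),K) \leq p$ when $K$ is the simple
knot in the homology class $1$, or when $K$ is the unknot and $4 \nmid p$
\cite[Theorems 1.11 and 1.12]{Boozer}, and he proposes $(1,1)$-knots as a
test of equation (\ref{eqn:conjecture}).

Li and Ye proved the inequality
$\rank I^\natural(Y,K) \leq \rank \HFK(Y,K)$ for all $(1,1)$-knots in lens
spaces \cite[Theorem 1.6]{LY-diagrams}, and with Baldwin they bounded
$\dim SHI$ by the number of generators of any admissible Heegaard diagram
\cite{BLY}.
Equality follows when a graded Euler characteristic supplies a matching lower
bound, as it does for simple knots, constrained knots, and $(1,1)$ L-space
knots \cite[Corollary 1.13]{LY-Euler}; see \cite{Li-Liang} for further
calculations.
These results use complex coefficients, so they give no information about
torsion, which is common in other versions of instanton homology
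\cite{Bhat-Li-Ye}.
Integral calculations are available for particular families of
$(1,1)$-knots, among them two-bridge knots and some torus knots
\cite{KM-unknot,Daemi-Scaduto}, unknots in lens spaces \cite{Scaduto}, and
the $(-2,3,q)$ pretzel knots and some twisted torus knots \cite{Wuebben}.

Here we determine the integral group for every $(1,1)$-knot.
Such a knot meets the Heegaard torus $T^2$ in two points $p_1$ and $p_2$, and
each solid torus has a meridian disk that misses the knot.
We call the boundaries $(\alpha,\beta)$ of these disks a \emph{diagram} for
the knot, and we write $i(\alpha,\beta)$ for their geometric intersection
number in $T^2 - \{p_1,p_2\}$.
We count $S^3$, but not $S^1 \times S^2$, as a lens space.
Our main result is:

\begin{theorem}
\label{theorem:main}
If $K$ is a $(1,1)$-knot in a lens space $Y$ with diagram $(\alpha,\beta)$,
then there are isomorphisms of abelian groups
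\begin{align*}
  I^\natural(Y,K) \cong \Ints^{i(\alpha,\beta)} \cong \HFK(Y,K).
\end{align*}
In particular, equation (\ref{eqn:conjecture}) holds, and the reduced
singular instanton homology of $K$ has dimension $i(\alpha,\beta)$ over every
field.
\end{theorem}

The proof has two parts.
The first is an upper bound that holds over the integers and requires no
transversality hypothesis on Lagrangians:

\begin{theorem}
\label{theorem:intro-upper}
Let $(Y,K)$ be a $(1,1)$-knot with diagram $(\alpha,\beta)$, where $\alpha$
and $\beta$ are not isotopic in $T^2 - \{p_1,p_2\}$.
Then $I^\natural(Y,K)$ can be generated by $i(\alpha,\beta)$ elements.
\end{theorem}

The second is a lower bound that makes no use of Euler characteristics.
It applies to the sutured manifold $M(\Sigma,\alpha,\beta)$ of any Heegaard
diagram that has one curve of each kind, on a surface of arbitrary genus:

\begin{theorem}
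\label{theorem:intro-lower}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary,
and let $\alpha$ and $\beta$ be simple closed curves whose classes in
$H_1(\Sigma)$ are nonzero.
Then
\begin{align*}
  \dim SHI(M(\Sigma,\alpha,\beta)) \geq i(\alpha,\beta).
\end{align*}
Equality holds if the two classes are linearly independent.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The sutured complement of $K$ is $M(\Sigma,\alpha,\beta)$, where $\Sigma$ is
$T^2$ with disks around $p_1$ and $p_2$ removed.
By Theorem \ref{theorem:intro-lower}, the rank of $I^\natural(Y,K)$ is at
least $i(\alpha,\beta)$.
Since $Y$ is a lens space the curves are not isotopic, so Theorem
\ref{theorem:intro-upper} gives a surjection
$\Ints^{i(\alpha,\beta)} \rightarrow I^\natural(Y,K)$.
Its kernel has rank zero and is therefore trivial.
The second isomorphism is well known \cite{OS-knots,Goda}: when $\alpha$ and
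$\beta$ are in minimal position no bigon misses both marked points, so the
knot Floer differential is zero.
\end{proof}

Theorem \ref{theorem:main} tells us exactly how much cancellation occurs
among Boozer's generators:

\begin{corollary}
\label{cor:scheme}
For a $(1,1)$-knot in a lens space, suppose the Lagrangians $L_1^\pi$ and
$L_2$ of \cite{Boozer} meet transversely in $N$ points, none of which is the
double-point of $L_1^\pi$.
Then $N \geq i(\alpha,\beta)$, and the instanton complex is the direct sum of
$\Ints^{i(\alpha,\beta)}$, with zero differential, and
$(N - i(\alpha,\beta))/2$ copies of $\Ints \xrightarrow{1} \Ints$.
\end{corollary}

\begin{proof}
The complex is free of rank $N$ by \cite[Corollary 1.10]{Boozer}.
Since $\im\partial$ is free, $\ker\partial$ is a summand of the complex.
Since the homology is free, $\im\partial$ is a summand of $\ker\partial$.
\end{proof}

In Section \ref{sec:examples} we work out some examples.
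In particular, we sharpen Boozer's two rank bounds to the following
statement, which for simple knots was known over $\Complex$
\cite[Proposition 1.9]{LY-diagrams} and for the unknot is due to Scaduto
\cite{Scaduto}:

\begin{corollary}
\label{cor:intro-simple}
If $K$ is the unknot or any simple knot in any lens space $L(p,q)$, then
$I^\natural(L(p,q),K) \cong \Ints^p$.
\end{corollary}

The main new step in the proof of Theorem \ref{theorem:intro-lower} is to
combine an inequality for the six arcs of an ideal quadrilateral (Theorem
\ref{theorem:ptolemy}) with the upper bound of \cite{BLY}, so that exact
values of $\dim SHI$ pass across flips of triangulations.
Several of the ingredients have precedents.
The configuration of bypasses behind the inequality is the octahedron of
Honda's contact category (see \cite{Honda-Tian}), and Li and Ye use triangles
and quadrilaterals of arcs to organize bypass maps for knot complements
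\cite{LY-torsion}.
Khovanov and Seidel compute ranks of Lagrangian Floer groups from
intersections of arcs in a disk \cite{Khovanov-Seidel}, and Keating estimates
such ranks under iterated Dehn twists \cite{Keating}.
Sections \ref{sec:upper} and \ref{ssec:closed} use these two ideas,
respectively.

All of our isomorphisms are ungraded.
It would be natural to try next to match the Alexander gradings of the two
theories, and to read off the $\Ints/4$-grading of $I^\natural(Y,K)$ from the
diagram.
We do neither here.

\section{The groups $I^\natural(Y,K)$ and $SHI(M,\gamma)$}

In this section we state the results from gauge theory that we need.

\subsection{The group $I^\natural(Y,K)$}

Let $Z$ be a closed connected oriented 3-manifold, and let $w \subset Z$ be a
closed 1-manifold that has odd intersection number with some closed oriented
surface.
We write $I(Z,w)$ for Floer's relatively $\Ints/8$-graded instanton homology
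with integer coefficients.
Up to isomorphism, it depends on $w$ only through its class in
$H_1(Z;\Ints/2)$.

\begin{definition}
Three manifolds form a \emph{triad} if they are the Dehn fillings of one
manifold $X$ along three slopes on a boundary torus that pairwise intersect
once.
We use the same word when $X$ carries a knot in its interior, or sutures on
the rest of its boundary.
\end{definition}

\begin{theorem}[Floer \cite{Floer}; see {\cite[Theorem 2.1]{Scaduto}}]
\label{theorem:triangle}
Let $Z_0,Z_1,Z_2$ be a triad of closed manifolds obtained from $X$, and
suppose $w \subset X$ has odd intersection number with a closed oriented
surface in $X$.
Then the groups $I(Z_j,w)$, in some cyclic order, form an exact triangle.
\end{theorem}

In the usual statement, the core of the filling torus is added to $w$ in one
of the three manifolds, and by cyclic symmetry we may choose which one.
The core can be dispensed with, as Baldwin and Sivek observe
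\cite[Section 2.2]{BS-concordance}.
Indeed, one of the three slopes vanishes in $H_1(X;\Ints/2)$, and in either
of the other two fillings the core is isotopic to that slope.

Now let $K \subset Y$ be a knot with any choice of longitude, and let $F$ be
a once-punctured torus.
Form a closed manifold $Z_K$ by gluing $F \times S^1$ to the exterior of $K$,
matching $\partial F$ with the longitude and $S^1$ with the meridian.
Let $w$ be a nonseparating curve in $F \times \{pt\}$.

\begin{theorem}[Kronheimer and Mrowka
{\cite[Proposition 1.4 and Section 5.4]{KM-unknot}}]
\label{theorem:excision}
We have
\begin{align*}
  I(Z_K,w) \cong I^\natural(Y,K) \oplus I^\natural(Y,K).
\end{align*}
The rank of $I^\natural(Y,K)$ is the dimension of $SHI$ for the exterior of
$K$ with two meridional sutures.
\end{theorem}

More precisely, excision identifies $I^\natural(Y,K)$ with the homology of
the quotient of the complex of $(Z_K,w)$ by an involution of degree $4$, and
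this gives the two summands.
An account for arbitrary $Y$ and arbitrary longitudes is given in
\cite[Section 2]{Ye}.

For a finitely generated abelian group $G$, let $\gen G$ denote the smallest
size of a generating set.
We abbreviate $\gen I^\natural(Y,K)$ to $\gen(Y,K)$.

\begin{lemma}
\label{lemma:gen}
The numbers $\gen(Y,K)$ have the following properties.
\begin{enumerate}
\item
If the pairs $(Y_j,K_j)$ form a triad, then
$\gen(Y_0,K_0) \leq \gen(Y_1,K_1) + \gen(Y_2,K_2)$.
\item
If $K$ is the unknot in $S^3$, then $\gen(S^3,K) = 1$.
\item
If an embedded sphere meets $K$ transversely in one point, then
$\gen(Y,K) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a subgroup or a quotient of a finitely generated abelian group
does not increase $\gen$.
Hence an exact sequence $G' \rightarrow G \rightarrow G''$ gives
$\gen G \leq \gen G' + \gen G''$.
The structure theorem gives $\gen(G \oplus G) = 2\gen G$.
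If we use the same longitude for the three knots, then the manifolds
$Z_{K_j}$ form a triad, and $w$ meets a torus in $F \times S^1$ once.
Thus (1) follows from Theorems \ref{theorem:triangle} and
\ref{theorem:excision}.
For (2), the group is $\Ints$ \cite{KM-unknot}.
For (3), the punctured sphere shows that the meridian is null-homotopic in
the knot complement.
No representation can make it traceless, so the complex has no generators.
\end{proof}

\subsection{The group $SHI(M,\gamma)$}

The sutured instanton homology of a balanced sutured manifold $(M,\gamma)$ is
a finite-dimensional complex vector space \cite[Section 7]{KM-sutures}.
To define it, one embeds $M$ in a closed manifold containing a surface
$\bar{R}$ of genus $g \geq 2$, obtained by gluing a connected auxiliary
surface to the whole boundary of $R_+(\gamma)$.
One then takes the generalized $(2g-2,2)$-eigenspace of the operators
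$(\mu(\bar{R}),\mu(pt))$ on instanton homology.
We will use the following facts.

\begin{enumerate}
\item[(S1)]
A product sutured manifold has $\dim SHI = 1$.
The dimension of $SHI$ is unchanged by attaching a product 1-handle, and by
replacing $(M,\gamma)$ with $(-M,-\gamma)$
(see \cite[Section 7]{KM-sutures} and \cite[Section 2]{BLY}).

\item[(S2)]
In a triad of balanced sutured manifolds, each value of $\dim SHI$ is at most
the sum of the other two.
This is Theorem \ref{theorem:triangle} applied to closures, since the maps in
the triangle commute with $\mu(\bar{R})$ and $\mu(pt)$.

\item[(S3)]
Suppose that balanced sutures $\gamma_0,\gamma_1,\gamma_2$ on $M$ agree
outside a disk $D \subset \partial M$, and that inside $D$ they are the three
ways of joining six boundary points by three parallel arcs.
These pictures differ by rotations through a third of a turn.
Then the spaces $SHI(-M,-\gamma_j)$ form an exact triangle, whose maps are
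the bypass maps of arcs in $D$ \cite[Theorem 1.20]{BS-trefoil}.
The sense of rotation in which the maps run is determined by the orientation
of $\partial M$.

\item[(S4)]
Bypass maps, which are defined up to nonzero scalars, commute when their
attaching arcs are disjoint
(see \cite[Section 2.3]{LY-diagrams} or \cite[Corollary 4.9]{Wang}).

\item[(S5)]
The dimension of $SHI(M,\gamma)$ is at most the number of generators of the
sutured Floer complex of any admissible Heegaard diagram for $(M,\gamma)$
\cite[Theorem 1.1]{BLY}.
A diagram with no nonzero periodic domains is admissible.
\end{enumerate}

We also need a standard vanishing result:

\begin{lemma}
\label{lemma:vanishing}
Suppose a component of $R_-(\gamma)$ is a disk, and the adjacent component of
$R_+(\gamma)$ has more than one boundary circle.
Then $SHI(M,\gamma) = 0$.
\end{lemma}

\begin{proof}
The suture around the disk gives a curve in $\bar{R}$ that bounds a
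compressing disk in $M$.
This curve is nonseparating, because its two sides can be joined through
another boundary circle and the auxiliary surface.
So $\bar{R}$ is homologous to a connected surface of genus $g-1$.
By the adjunction inequality \cite[Proposition 7.5]{KM-sutures}, the
eigenspace that defines $SHI(M,\gamma)$ is zero.
\end{proof}

\section{The sutured manifold $M(\Sigma,\alpha,\beta)$}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary.
By a \emph{curve} we mean a simple closed curve in the interior of $\Sigma$
whose class in $H_1(\Sigma)$ is nonzero.
Equivalently, every component of its complement meets $\partial\Sigma$, so
that some properly embedded arc crosses it exactly once.

\begin{definition}
Given curves $\alpha$ and $\beta$, let $C_\alpha$ be the result of attaching
a 2-handle to $\Sigma \times [0,1]$ along $\alpha \times \{0\}$.
Let $M(\Sigma,\alpha,\beta)$ be the result of attaching a further 2-handle
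along $\beta \times \{1\}$.
It is a balanced sutured manifold with suture $\partial\Sigma \times \{1\}$,
where $R_+$ is $\Sigma \times \{1\}$ compressed along $\beta$.
\end{definition}

If $\alpha$ and $\beta$ cross exactly once, then the diagram destabilizes and
$M(\Sigma,\alpha,\beta)$ is a product.
If their classes are linearly independent, then there are no nonzero periodic
domains.
Putting the curves in minimal position and applying (S5), we find in this
case that
\begin{align}
  \label{eqn:BLY}
  \dim SHI(M(\Sigma,\alpha,\beta)) \leq i(\alpha,\beta).
\end{align}

\begin{lemma}
\label{lemma:band}
Attaching an oriented band to $\partial\Sigma$ changes neither
$\dim SHI(M(\Sigma,\alpha,\beta))$ nor $i(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The sutured manifold acquires a product 1-handle, so (S1) applies.
The band creates no new bigon between $\alpha$ and $\beta$, so curves in
minimal position remain so \cite[Proposition 1.7]{Farb}.
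\end{proof}

\begin{lemma}
\label{lemma:triad}
Suppose $\beta_0,\beta_1,\beta_2$ lie in a once-punctured torus $P$ in the
interior of $\Sigma$ and, up to isotopy in $P$, pairwise cross once.
Then the manifolds $M(\Sigma,\alpha,\beta_j)$ form a triad.
\end{lemma}

\begin{proof}
Attach a 2-handle to $C_\alpha$ along $\partial P \times \{1\}$.
One boundary component of the result is a torus, namely $P$ capped with a
disk.
Filling this torus along $\beta_j$ amounts to attaching a 2-handle along
$\beta_j$ and then a 3-handle.
The 3-handle cancels the 2-handle along $\partial P$, leaving
$M(\Sigma,\alpha,\beta_j)$.
\end{proof}

Suppose now that $\Sigma$ is $T^2$ with disks around $p_1$ and $p_2$ removed,
and that $\alpha$ and $\beta$ are nonseparating.
Attach 2-handles to $T^2 \times [0,1]$ along $\alpha \times \{0\}$ and
$\beta \times \{1\}$, fill in the two boundary spheres with balls, and close
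up $\{p_1,p_2\} \times [0,1]$ with an unknotted arc in each ball.
The result is the $(1,1)$-knot $(Y_{\alpha\beta},K_{\alpha\beta})$ with
diagram $(\alpha,\beta)$.
Its exterior, with two meridional sutures, is $M(\Sigma,\alpha,\beta)$, so
the triads of Lemma \ref{lemma:triad} are also triads of knots.
The manifold $Y_{\alpha\beta}$ is a lens space or $S^1 \times S^2$, and both
cases will occur in our induction.

\section{Generating sets}
\label{sec:upper}

Our first goal is Theorem \ref{theorem:intro-upper}.
We translate it into a statement about arcs in a sphere, which we then prove
by induction.

\subsection{Chords in the pillowcase}

Write $T^2 = \Reals^2/\Ints^2$, with $p_1 = (1/4,1/4)$ and $p_2 = -p_1$.
The quotient of $T^2$ by the involution $\iota(x,y) = (-x,-y)$ is a
pillowcase $S^2$.
We call its four branch points \emph{corners}, and we write $*$ for the
common image of $p_1$ and $p_2$.

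\begin{definition}
A \emph{chord} is an embedded arc in $S^2 - \{*\}$ that joins two distinct
corners and has no corner in its interior.
Chords $a$ and $b$ are \emph{in general position} if, apart from shared
endpoints, they meet only in finitely many transverse \emph{crossings}.
For such chords we set
\begin{align*}
  n(a,b) = 2\,\#\{\textup{crossings}\} + \#\{\textup{shared endpoints}\}.
\end{align*}
\end{definition}

The preimage $\tilde{a}$ of a chord $a$ is a simple closed curve in
$T^2 - \{p_1,p_2\}$.
It is nonseparating, since $T^2 - \tilde{a}$ is the double cover of a disk
branched at two points.
For chords in general position, $\tilde{a}$ and $\tilde{b}$ cross in exactly
$n(a,b)$ points.
The next Lemma is a standard piece of Birman--Hilden theory:

\begin{lemma}
\label{lemma:chords}
Let $\alpha$ and $\beta$ be nonisotopic nonseparating curves in
$T^2 - \{p_1,p_2\}$.
There are chords $a$ and $b$ in general position such that $\tilde{a}$ is
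isotopic to $\alpha$, $\tilde{b}$ is isotopic to $\beta$, and
$n(a,b) = i(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By the Birman exact sequence, the pure mapping class group of
$T^2 - \{p_1,p_2\}$ is generated by the Dehn twists about the four circles
$x=0$, $x=1/2$, $y=0$, and $y=1/2$ (see \cite[Chapter 4]{Farb}).
Each circle is preserved by $\iota$, so $\iota$ commutes with this group.
The group acts transitively on isotopy classes of unoriented nonseparating
curves, and $\iota$ fixes one such class, so $\iota$ fixes all of them.

Give $T^2 - \{p_1,p_2\}$ the complete hyperbolic metric in its conformal
class, for which $\iota$ is an isometry.
The geodesics isotopic to $\alpha$ and $\beta$ are $\iota$-invariant and
cross in $i(\alpha,\beta)$ points.
Since $\iota$ acts as $-1$ on $H_1(T^2)$, it acts on each geodesic as a
reflection with two fixed points.
The images of the geodesics are the required chords.
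\end{proof}

\subsection{Splitting a chord}

For chords $a$ and $b$, we write $\gen(a,b)$ for
$\gen(Y_{\tilde{a}\tilde{b}},K_{\tilde{a}\tilde{b}})$.

Let $Q$ be a corner that is not an endpoint of $b$.
Let $c$ be an embedded path in $S^2 - \{*\}$ from $Q$ to an interior point of
$b$, which otherwise avoids $b$ and the corners.
We define two chords $b_1$ and $b_2$ as follows.
They start at $Q$ and run close to $c$, one on each side.
Just before reaching $b$ they turn away from each other, and they then run
close to $b$ until they reach its two endpoints.
Thus $b$, $b_1$, and $b_2$ are the sides of a thin triangle containing $c$.
We say that $b_1$ and $b_2$ are obtained by \emph{splitting $b$ along $c$}.

\begin{lemma}
\label{lemma:split}
For every chord $a$ we have $\gen(a,b) \leq \gen(a,b_1) + \gen(a,b_2)$.
\end{lemma}

\begin{proof}
A small disk neighborhood of the triangle contains three corners and does not
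contain $*$.
Its preimage is a once-punctured torus in $T^2 - \{p_1,p_2\}$, in which
$\tilde{b}$, $\tilde{b}_1$, and $\tilde{b}_2$ pairwise cross once.
Now apply Lemma \ref{lemma:triad} and Lemma \ref{lemma:gen}(1).
\end{proof}

\begin{theorem}
\label{theorem:upper}
If the chords $a$ and $b$ are in general position, then
$\gen(a,b) \leq n(a,b)$.
\end{theorem}

\begin{proof}
We use induction on $n(a,b)$.

If $n(a,b) = 0$, then the disjoint curves $\tilde{a}$ and $\tilde{b}$ cut
$T^2$ into two annuli.
Together these form an unbranched double cover of the annulus
$S^2 - (a \cup b)$, so each contains exactly one of $p_1$ and $p_2$.
Capping either annulus with the two meridian disks gives a sphere that meets
the knot once, and $\gen(a,b) = 0$ by Lemma \ref{lemma:gen}(3).

If $n(a,b) = 1$, then the manifold is $S^3$ and the knot exterior is the
product of an annulus and an interval.
So the knot is trivial, and $\gen(a,b) = 1$ by Lemma \ref{lemma:gen}(2).

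Now suppose $n(a,b) \geq 2$.
By Lemma \ref{lemma:split} and the inductive hypothesis, it is enough to
split $b$ into chords $b_1$ and $b_2$, each in general position with $a$,
such that
\begin{align}
  \label{eqn:split}
  n(a,b_1) + n(a,b_2) &= n(a,b), &
  n(a,b_1) &\geq 1, &
  n(a,b_2) &\geq 1.
\end{align}

Suppose first that $a$ has an endpoint $Q$ that is not an endpoint of $b$.
The chords then share at most one endpoint, so they have a crossing.
Split $b$ along the segment $c$ of $a$ that runs from $Q$ to the first
crossing.
This crossing disappears, which lowers the count by $2$.
The corner $Q$ becomes an endpoint shared by $a$ with each of $b_1$ and
$b_2$, which contributes $1$ to each of $n(a,b_1)$ and $n(a,b_2)$.
Every other crossing or shared endpoint of $a$ and $b$ is inherited by
exactly one of $b_1$ and $b_2$, and there are no further intersections.
So (\ref{eqn:split}) holds.

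Suppose instead that $a$ and $b$ have the same endpoints, and let $Q$ and
$Q'$ be the other two corners.
The set $S^2 - (a \cup \{Q',*\})$ is connected, so it contains an embedded
path from $Q$ to a point of $b$.
Stop this path when it first meets $b$, and split $b$ along the result.
Every crossing or shared endpoint of $a$ and $b$ is inherited by exactly one
of $b_1$ and $b_2$, and there are no further intersections since the path
avoids $a$.
Each of $b_1$ and $b_2$ inherits a shared endpoint, so (\ref{eqn:split})
holds in this case too.
\end{proof}

Combining Lemma \ref{lemma:chords} with Theorem \ref{theorem:upper} proves
Theorem \ref{theorem:intro-upper}.

\section{Ranks}
\label{sec:lower}

We turn to Theorem \ref{theorem:intro-lower}.
We first prove a version in which $\beta$ is replaced by an arc, and then
recover $\beta$ by winding the arc around it many times.
By Lemma \ref{lemma:band} we may attach a band joining the two sides of
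$\alpha$, so throughout this section we assume that $\alpha$ is
nonseparating.
In particular, $\chi(\Sigma) < 0$.

\subsection{The sutured manifold of an arc}

Identify $\Sigma$ with $\Sigma \times \{1\} \subset \partial C_\alpha$, and
let $N(\cdot)$ denote an open regular neighborhood in $\Sigma$.

\begin{definition}
Given a finite graph $G \subset \Sigma$, we define sutures $\gamma_G$ on
$C_\alpha$ by declaring that
\begin{align*}
  R_+(\gamma_G) = \Sigma - N(\partial\Sigma \cup G)
\end{align*}
and that $R_-(\gamma_G)$ is the closure of the rest of $\partial C_\alpha$.
For a properly embedded arc $e \subset \Sigma$ we set
\begin{align*}
  d(e) = \dim SHI(C_\alpha,\gamma_e).
\end{align*}
\end{definition}

The sutures $\gamma_e$ are balanced, since both regions have Euler
characteristic $\chi(\Sigma) + 1$.
We allow the endpoints of an arc to move along $\partial\Sigma$ during an
isotopy.
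Such an isotopy changes $\gamma_e$ by an isotopy, so it preserves $d(e)$.
We write $i(\alpha,e)$ for the least number of intersections of $\alpha$ with
an arc isotopic to $e$.

Let $\Sigma_e$ be the result of attaching an oriented band $h$ to $\Sigma$ at
the endpoints of $e$, and let $\hat{e} \subset \Sigma_e$ be the union of $e$
and the core of $h$.

\begin{lemma}
\label{lemma:arc}
The sutured manifolds $(C_\alpha,\gamma_e)$ and $M(\Sigma_e,\alpha,\hat{e})$
are diffeomorphic.
Moreover,
\begin{align}
  \label{eqn:arc-upper}
  d(e) \leq i(\alpha,\hat{e}) \leq i(\alpha,e),
\end{align}
and $d(e) = i(\alpha,e)$ if $i(\alpha,e) \leq 1$.
\end{lemma}

\begin{proof}
We obtain $M(\Sigma_e,\alpha,\hat{e})$ from $C_\alpha$ by attaching the
1-handle $h \times [0,1]$ and a 2-handle that runs over it once.
The union of the two handles is a ball $B$ that meets $C_\alpha$ in a disk.
The region $R_+$ consists of $\Sigma - N(e)$ and two disks, each made from a
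face of the 2-handle and a strip of $h$.
Each disk is attached along a single boundary arc, so $R_+$ can be shrunk by
an isotopy onto $\Sigma - N(\partial\Sigma \cup e)$, away from $B$.
Absorbing $B$ into $C_\alpha$ now gives the diffeomorphism.

The cocore of $h$ meets $\hat{e}$ once and misses $\alpha$, so the classes of
$\alpha$ and $\hat{e}$ in $H_1(\Sigma_e)$ are linearly independent.
The first inequality is thus (\ref{eqn:BLY}).
For the second, take an ambient isotopy of $\Sigma$ that moves $e$ into
minimal position with $\alpha$, and apply its inverse to $\alpha$.
If $i(\alpha,e) = 0$ then $d(e) = 0$ by (\ref{eqn:arc-upper}).
If $i(\alpha,e) = 1$ then the sutured manifold is a product, and $d(e) = 1$
by (S1).
\end{proof}

\subsection{The Ptolemy inequality}

Let $H \subset \Sigma$ be an embedded tree with two trivalent vertices $u$
and $v$ and four leaves, which meets $\partial\Sigma$ exactly in its leaves.
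Number the leaves $1,2,3,4$ in cyclic order around $H$, with $1$ and $2$
adjacent to $u$.
Let $t_r$ be the edge ending at leaf $r$, and let $m$ be the edge from $u$ to
$v$.
Write $e_{rs}$ for the arc in $H$ from leaf $r$ to leaf $s$, and set
$d_{rs} = d(e_{rs})$.
We think of $e_{13}$ and $e_{24}$ as the diagonals of a quadrilateral whose
sides are the other four arcs.

\begin{theorem}
\label{theorem:ptolemy}
We have
\begin{align*}
  d_{13} + d_{24} \geq \max(d_{12} + d_{34},\, d_{14} + d_{23}).
\end{align*}
\end{theorem}

\begin{proof}
To \emph{detach} an edge at a trivalent vertex is to delete a short open
segment of the edge next to that vertex, leaving the other two edges joined.
After this is done, the sutures meet a small disk around the vertex in three
parallel arcs.
Two of them are the sides of the band around the joined edges, and the third
goes around the tip of the detached edge.
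The three choices of edge give the three pictures in (S3).

The edges $(m,t_1,t_2)$ occur around $u$ in the same rotational sense as the
edges $(m,t_3,t_4)$ around $v$.
For $j,k \in \Ints/3 = \{0,1,2\}$, let $G_{jk}$ be the graph obtained from
$H$ by detaching entry $j$ of the first list at $u$ and entry $k$ of the
second list at $v$, where $m$ is entry $0$.
Set
\begin{align*}
  V_{jk} = SHI(-C_\alpha,-\gamma_{G_{jk}}).
\end{align*}
The relabeling $1 \leftrightarrow 2$, $3 \leftrightarrow 4$ reverses both
cyclic orders and preserves the inequality to be proved.
We may therefore assume that the bypass maps at $u$ go from $V_{jk}$ to
$V_{j+1,k}$, and that those at $v$ go from $V_{jk}$ to $V_{j,k+1}$.
By (S3), every row and every column of the array $(V_{jk})$ is an exact
triangle.

The graph $G_{00}$ consists of $e_{12}$, $e_{34}$, and a segment of $m$ in
the interior of $\Sigma$.
The neighborhood of this segment is a disk component of $R_-$.
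The surrounding component of $R_+$ has another boundary circle, since
$\Sigma$ is connected and $\partial\Sigma$ is nonempty.
So $V_{00} = 0$ by Lemma \ref{lemma:vanishing}.
Each of the other eight graphs consists of one arc $e_{rs}$ and two segments
that are attached to $\partial\Sigma$ at one end.
Retracting these segments changes the sutures only by an isotopy.
Reading off the arcs, with $j$ indexing the rows, we obtain
\begin{align}
  \label{eqn:array}
  (\dim V_{jk}) =
  \left(\begin{array}{ccc}
    0 & d_{12} & d_{12} \\
    d_{34} & d_{24} & d_{23} \\
    d_{34} & d_{14} & d_{13}
  \end{array}\right).
\end{align}

The bypasses at $u$ and $v$ are attached in disjoint disks.
By (S4), the compositions
\begin{align*}
  V_{01} &\rightarrow V_{02} \xrightarrow{\ f\ } V_{12}, &
  V_{01} &\xrightarrow{\ f'\ } V_{11} \xrightarrow{\ f''\ } V_{12}
\end{align*}
agree up to a nonzero scalar.
The map $V_{01} \rightarrow V_{02}$ is an isomorphism because $V_{00} = 0$.
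It follows that $\rank f \leq \rank f'$ and $\rank f \leq \rank f''$.

In an exact triangle of vector spaces $V$, $V'$, $V''$, twice the rank of the
map $V \rightarrow V'$ is $\dim V + \dim V' - \dim V''$.
Applying this to the last column, the middle column, and the middle row of
(\ref{eqn:array}) gives
\begin{align*}
  2\rank f &= d_{12} + d_{23} - d_{13}, \\
  2\rank f' &= d_{12} + d_{24} - d_{14}, \\
  2\rank f'' &= d_{24} + d_{23} - d_{34}.
\end{align*}
The two rank inequalities therefore read
$d_{14} + d_{23} \leq d_{13} + d_{24}$ and
$d_{12} + d_{34} \leq d_{13} + d_{24}$.
\end{proof}

\subsection{Ideal triangulations}

We now view the boundary circles of $\Sigma$ as punctures, so that essential
properly embedded arcs become ideal arcs.
An \emph{ideal triangulation} is a maximal collection of disjoint, pairwise
nonisotopic essential arcs; self-folded triangles are allowed.
Every essential arc belongs to an ideal triangulation.
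An edge that borders two different triangles is a diagonal of a
quadrilateral, whose sides need not be distinct in $\Sigma$, and a
\emph{flip} replaces it with the other diagonal.
Any two ideal triangulations are related, up to isotopy, by a finite sequence
of flips \cite{Hatcher}.

Each such quadrilateral contains a tree $H$ as above, with one leaf at each
of its four vertices, and the arcs $e_{rs}$ are isotopic to its sides and
diagonals.
The numbers $i_{rs} = i(\alpha,e_{rs})$ satisfy the well-known tropical
Ptolemy relation (see \cite{Fomin-Thurston}):

\begin{lemma}
\label{lemma:tropical}
For a quadrilateral in an ideal triangulation we have
\begin{align*}
  i_{13} + i_{24} = \max(i_{12} + i_{34},\, i_{14} + i_{23}).
\end{align*}
\end{lemma}

\begin{proof}
Choose a complete hyperbolic metric of finite area on the interior of
$\Sigma$, and represent $\alpha$ and the six arcs by geodesics.
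These realize the numbers $i_{rs}$.
The curve $\alpha$ crosses the quadrilateral in disjoint segments, each
joining two different sides.
Suppose $x$ segments join adjacent sides, $y$ join $e_{12}$ to $e_{34}$, and
$z$ join $e_{14}$ to $e_{23}$.
A segment joining adjacent sides meets one diagonal, and a segment joining
opposite sides meets both.
Hence
\begin{align*}
  i_{13} + i_{24} &= x + 2y + 2z, &
  i_{12} + i_{34} &= x + 2y, &
  i_{14} + i_{23} &= x + 2z.
\end{align*}
Since the segments are disjoint, at least one of $y$ and $z$ is zero.
\end{proof}

\begin{lemma}
\label{lemma:base}
There is an ideal triangulation each of whose edges meets $\alpha$ at most
once.
\end{lemma}

\begin{proof}
Choose an arc $e$ that crosses $\alpha$ once.
A regular neighborhood of $\alpha \cup e$ is an annulus with one ideal vertex
on each boundary circle.
Its frontier consists of two arcs disjoint from $\alpha$, which are essential
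because $\alpha$ is nonseparating.
Cutting the annulus along $e$ gives a quadrilateral, and a diagonal of this
quadrilateral crosses $\alpha$ once.
We have thus divided the annulus into two ideal triangles whose union
contains $\alpha$.
Identify the two frontier arcs if they are isotopic, and extend to an ideal
triangulation.
The added edges lie outside the two triangles, so they miss $\alpha$.
\end{proof}

\begin{theorem}
\label{theorem:arcs}
For every essential arc $e$ we have $d(e) = i(\alpha,e)$.
\end{theorem}

\begin{proof}
Call an ideal triangulation \emph{sharp} if the equality holds for all of its
edges.
The triangulation of Lemma \ref{lemma:base} is sharp by Lemma
\ref{lemma:arc}.
Suppose we flip an edge $e_{13}$ of a sharp triangulation to obtain a new
edge $e_{24}$.
By Theorem \ref{theorem:ptolemy}, sharpness, and Lemma \ref{lemma:tropical},
\begin{align*}
  d_{24} &\geq \max(d_{12} + d_{34},\, d_{14} + d_{23}) - d_{13} \\
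  &= \max(i_{12} + i_{34},\, i_{14} + i_{23}) - i_{13} = i_{24}.
\end{align*}
The reverse inequality is (\ref{eqn:arc-upper}), so the new triangulation is
sharp.
Since flips connect all ideal triangulations, every one of them is sharp,
including one that contains $e$.
\end{proof}

\subsection{Closed curves}
\label{ssec:closed}

\begin{proof}[Proof of Theorem \ref{theorem:intro-lower}]
Write $s = \dim SHI(M(\Sigma,\alpha,\beta))$.
Choose an arc $e$ that crosses $\beta$ once, and let $e_n = T_\beta^n(e)$ for
$n \geq 0$, where $T_\beta$ is the Dehn twist about $\beta$.
Each $e_n$ crosses $\beta$ once and is therefore essential.
The arcs $e_n$ all have the same endpoints, so they close up to curves
$\hat{e}_n = T_\beta^n(\hat{e})$ in the single surface $\Sigma_e$.

A regular neighborhood of $\beta \cup \hat{e}_n$ is a once-punctured torus.
Up to isotopy it contains $\beta$, $\hat{e}_n$, and $\hat{e}_{n+1}$, and
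these curves pairwise cross once.
By Lemma \ref{lemma:triad}, the manifolds
\begin{align*}
  M(\Sigma_e,\alpha,\hat{e}_{n+1}), &&
  M(\Sigma_e,\alpha,\hat{e}_n), &&
  M(\Sigma_e,\alpha,\beta)
\end{align*}
form a triad.
By Lemmas \ref{lemma:arc} and \ref{lemma:band}, the corresponding dimensions
are $d(e_{n+1})$, $d(e_n)$, and $s$.
So (S2) gives $d(e_{n+1}) \leq d(e_n) + s$, and hence
\begin{align}
  \label{eqn:growth-1}
  d(e_n) \leq d(e) + ns.
\end{align}
On the other hand, the standard estimate for Dehn twists
\cite[Proposition 3.4]{Farb} states that
\begin{align*}
  |i(\alpha,T_\beta^n(\hat{e})) - n\,i(\alpha,\beta)\,i(\beta,\hat{e})|
  \leq i(\alpha,\hat{e}).
\end{align*}
Here $i(\beta,\hat{e}) = 1$, and $i(\alpha,\beta)$ is the same in $\Sigma_e$
as in $\Sigma$ by Lemma \ref{lemma:band}.
Using Theorem \ref{theorem:arcs} and (\ref{eqn:arc-upper}), we obtain
\begin{align}
  \label{eqn:growth-2}
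  d(e_n) = i(\alpha,e_n) \geq i(\alpha,\hat{e}_n) \geq
  n\,i(\alpha,\beta) - i(\alpha,\hat{e}).
\end{align}
Comparing (\ref{eqn:growth-1}) with (\ref{eqn:growth-2}) as
$n \rightarrow \infty$ shows that $s \geq i(\alpha,\beta)$.
If the classes of $\alpha$ and $\beta$ are linearly independent, then
(\ref{eqn:BLY}) gives equality.
\end{proof}

\begin{remark}
Neither bound requires $Y_{\alpha\beta}$ to be a lens space.
Thus $I^\natural(S^1 \times S^2,K) \cong \Ints^{i(\alpha,\beta)}$ for a
$(1,1)$-knot $K$ in $S^1 \times S^2$ as well, unless $\alpha$ and $\beta$ are
isotopic, in which case $K$ is the unknot.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Torus knots in $S^3$}

Hedden, Herald, and Kirk record the conjecture that the instanton rank of a
torus knot is the sum of the absolute values of the coefficients of its
Alexander polynomial \cite[Section 11]{HHK-2}.
Li and Ye proved this over $\Complex$ \cite{LY-diagrams}.
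We can now prove it over the integers, and hence over every field:

\begin{theorem}
If $K$ is a torus knot with Alexander polynomial
$\Delta_K(t) = \sum_j a_j t^j$, then $I^\natural(S^3,K)$ is free abelian of
rank $\sum_j |a_j|$.
\end{theorem}

\begin{proof}
A torus knot has a lens space surgery, so $\HFK(S^3,K)$ has rank
$\sum_j |a_j|$ \cite[Theorem 1.2]{OS-lens}.
It is also a $(1,1)$-knot, so Theorem \ref{theorem:main} applies.
\end{proof}

For example, the Alexander polynomial of the $(4,5)$ torus knot is
$t^6 - t^5 + t^2 - 1 + t^{-2} - t^{-5} + t^{-6}$, so its reduced singular
instanton homology is $\Ints^7$.

\subsection{The knot $10_{161}$ in $S^3$}

For a general $(1,1)$-knot the Alexander polynomial does not determine the
rank.
The knot $10_{161}$ has Alexander polynomial
$t^3 - 2t + 3 - 2t^{-1} + t^{-3}$, which gives the lower bound $9$.
It is a $(1,1)$-knot whose knot Floer homology has rank $13$ \cite{Goda}, so
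Theorem \ref{theorem:main} gives
$I^\natural(S^3,10_{161}) \cong \Ints^{13}$.

\subsection{Unknots and simple knots in $L(p,q)$}

Consider a genus-one Heegaard splitting of $L(p,q)$ with meridian disks $D_1$
and $D_2$ whose boundaries cross in exactly $p$ points.
A \emph{simple knot} is formed by joining two of these points with one arc in
$D_1$ and another in $D_2$.

\begin{proof}[Proof of Corollary \ref{cor:intro-simple}]
For a simple knot, parallel copies of $D_1$ and $D_2$ miss the knot, and
their boundaries form a diagram $(\alpha,\beta)$ with $p$ crossings.
For the unknot, we use the same curves and put $p_1$ and $p_2$ in the same
complementary region.
In both cases the algebraic intersection number is $\pm p$, so
$i(\alpha,\beta) = p$.
The result now follows from Theorem \ref{theorem:main}.
\end{proof}

In particular, the $p$-element generating sets that Boozer constructs for
knots in $L(p,1)$ are as small as possible, and by Corollary \ref{cor:scheme}
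the instanton differential vanishes on them.

\end{document}
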